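\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\leb}{{\mathcal L}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\red}{{\mathcal R}}
\newcommand{\blue}{{\mathcal B}}
\newcommand{\mat}{{\mathcal M}}
\newcommand{\dof}{\textbf}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Stable Poisson Matching via a Lipschitz Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two independent Poisson processes of equal intensity in $\R^d$,
one red and one blue, and let $X$ be the length of a typical edge in
their Gale--Shapley stable matching. Holroyd, Pemantle, Peres and
Schramm proved that $X$ has infinite $d$th moment and tail at most
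$Cr^{-s(d)}$, where $s(1)=1/2$, $s(2)\approx0.496$, and $s(d)\to0$ as
$d\to\infty$. We give a short proof of this theorem which treats all
dimensions together, and which raises the exponent to
$\log_32\approx0.631$ for every $d\ge2$. The upper bound comes from
comparing the values of one Lipschitz function at the two ends of each
edge.
\end{abstract}

\section{Introduction}

Let $\red$ and $\blue$ be independent Poisson processes of intensity
$1$ in $\R^d$, whose points are called \dof{red} and \dof{blue}. A
\dof{partial matching} $m$ is a collection of disjoint red--blue pairs,
called \dof{edges}. It is \dof{perfect} if it covers every point. Write
$m(x)$ for the partner of $x$, and $\ell(x):=|x-m(x)|$ for the length of
its edge, with $\ell(x):=\infty$ if $x$ has no partner. Following Gale
and Shapley \cite{gs}, call $m$ \dof{stable} if
\begin{equation}\label{stab}
|x-y|\ge \ell(x)\wedge\ell(y)
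\qquad\text{for all red $x$ and blue $y$,}
\end{equation}
where $\wedge$ denotes minimum.

Almost surely there is exactly one stable partial matching $\mat$, and
it is perfect (Proposition \ref{exist}). It is built by the
\dof{greedy algorithm}: in each round, match and remove every red--blue
pair in which each point is the nearest remaining point of opposite
color to the other. With $Q:=[0,1)^d$, the \dof{typical edge length} $X$
of $\mat$ is the random variable with law
\[
\P^*(X\le r):=\E\#\{x\in\red\cap Q:\ell(x)\le r\}.
\]
Expectation under $\P^*$ is denoted by $\E^*$.

\begin{thm}[Two-color stable matching]\label{main}
For every $d\ge1$ there is $C=C(d)<\infty$ such that
\begin{enumerate}
\item $\E^*X^d=\infty$;
\item $\P^*(X>r)\le Cr^{-\sigma}$ for all $r>0$, where $\sigma=1/2$ if
$d=1$, and $\sigma=\log_32$ if $d\ge2$.
\end{enumerate}
\end{thm}

Holroyd, Pemantle, Peres and Schramm \cite[Theorems 6 and 19]{hpps}
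proved this with an exponent $s(d)$ in place of $\sigma$. They have
$s(1)=1/2$, while for $d\ge2$ their exponent is the root in $(0,1)$ of
\begin{equation}\label{old}
2d\,v_d\int_1^2(t-1)^{d-1}t^{-s}\,dt
=v_{d-1}\int_0^2\bigl(1-t^2/4\bigr)^{(d-1)/2}t^{-s}\,dt,
\end{equation}
where $v_d$ is the volume of the unit ball in $\R^d$. We check at the
end of Section \ref{sec-upper} that $s(d)<\log_32$ for all $d$, so
Theorem \ref{main} contains their result.\footnote{The range
$C\in(0,1)$ printed in \cite[Theorem 19]{hpps} is evidently a misprint
for the range $(0,\infty)$ given in Theorem 6 there.} We know of no
other proof or improvement for $d\ge2$. For $d=1$ the exponent $1/2$ is
sharp \cite[Theorem 2]{hpps}, and Holroyd, Janson and W\"astlund
\cite{hjw} have extended it to a family of minimal matchings.

The upper bound in \cite{hpps} has two separate proofs. The one for
$d=1$ uses the order of the line. The one for $d\ge2$ computes the
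expected number of edges leaving a ball. This leads to an integral
inequality with a sign-changing kernel, which is then solved by a
weighted average over radii. We replace both proofs by the recursion
\begin{equation}\label{rec}
A(3r)\le\tfrac32A(r)+c\,(3r)^{1/(d+1)}\qquad\text{for all }r>0,
\end{equation}
where $A(r):=\E^*(X\wedge r)$ and $c:=\sqrt{d-1}+\sqrt2$.

The idea behind \eqref{rec} is as follows. Over each red point erect a
cone of slope $1$ whose height is the length of its edge, capped at
$3r$, and let $f$ be the upper envelope of the cones. Stability keeps
the blue end of a long edge away from the tips of tall cones, so $f$
falls along long edges. Along a short edge $f$ can rise, but by no more
than the length of the edge. On average $f$ changes little, because a
Lipschitz function can barely distinguish $\red$ from $\blue$. The short
edges must therefore pay for the long ones.

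Testing a matching against a Lipschitz function is the easy half of
Kantorovich duality, and is familiar in random matching since
\cite{akt}. The factor $3/2$ is the one found by Reingold and Tarjan
\cite{rt}. They showed that a greedy matching of $n$ points in a metric
space can be longer than the shortest matching by a factor of order
$n^{\log_2(3/2)}$, and no more; see \cite{elw} for stable matchings.
Ottolini and Steinerberger \cite{os} bound concave costs of the greedy
matching between two finite sets in terms of their transport distance.
These results are close in spirit to \eqref{rec}, but we do not use
them.

Our contribution is the proof of (ii). Proposition \ref{exist} and the
idea for (i) come from \cite{hpps}. We prove both in Section
\ref{sec-lower}, so nothing is assumed beyond textbook properties of the
Poisson process.

\subsubsection*{Summary}

The exponents in the upper bound compare as follows.
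\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $d=1$ & $d=2$ & $d=3$ & $d=10$ & $d\to\infty$\\
\hline\hline
$s(d)$, from \cite{hpps} & $1/2$ & $0.496$ & $0.449$ & $0.339$ & $0$\\
$\sigma$, from Theorem \ref{main} & $1/2$ & $0.631$ & $0.631$ & $0.631$ & $0.631$\\
\hline
\end{tabular}
\end{center}

\subsubsection*{Extensions to other processes}

The proof of (ii) applies, with a different constant, to any
translation-invariant stable perfect matching of two point processes of
finite intensity for which $\red(K)-\blue(K)$ has variance at most a
constant times the volume of $K$, for all boxes $K$. An example is the
matching of heads to tails for fair coins on a uniformly shifted copy of
$\Z^d$, with ties broken invariantly.

\section{Preliminaries}

\subsubsection*{Some notation}

We treat $\red$ and $\blue$ both as sets and as counting measures, and
write $\leb$ for Lebesgue measure. A function is \dof{$1$-Lipschitz} if
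$|f(z)-f(z')|\le|z-z'|$ for all $z,z'$. A random function $f$ on $\R^d$
is \dof{invariant} if the joint law of $(\red,\blue,\mat,f)$ is
unchanged by translations.

\subsubsection*{Averaging and mass transport}

A locally finite translation-invariant measure on $\R^d$ is a multiple
of $\leb$. Hence, for bounded invariant $f\ge0$ and bounded Borel $K$,
\begin{equation}\label{avg}
\E\int_Kf\,d\red=\leb K\cdot\E\int_Qf\,d\red,
\end{equation}
and likewise for $\blue$. For the same reason
$\E\#\{x\in\red\cap K:\ell(x)>r\}=\leb K\cdot\P^*(X>r)$, and so for
measurable $h\ge0$,
\begin{equation}\label{campbell}
\E\sum_{x\in\red}h\bigl(x,\ell(x)\bigr)=\int_{\R^d}\E^*h(x,X)\,dx.
\end{equation}

We also need the \dof{mass transport} identity: for invariant $f\ge0$,
\begin{equation}\label{mt}
\E\sum_{x\in\red\cap Q}f(\mat(x))=\E\sum_{y\in\blue\cap Q}f(y).
\end{equation}
Indeed, for $z\in\Z^d$, the edges with red end in $Q$ and blue end in
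$Q+z$ contribute as much to the left side as those with red end in $Q-z$
and blue end in $Q$ contribute to the right. Now sum over $z$.

\subsubsection*{Stable matching}

\begin{prop}[Existence and monotonicity]\label{exist}
Almost surely the following hold.
\begin{enumerate}
\item For each $V\subseteq\blue$, the greedy algorithm produces the
unique stable partial matching between $\red$ and $V$.
\item Its edge lengths $\ell_V$ satisfy $\ell_V(x)\ge\ell_\blue(x)$ for
all $x\in\red$.
\item For $V=\blue$ the matching is perfect.
\end{enumerate}
\end{prop}

The proof is in Section \ref{sec-lower}. Part (ii) is not needed for the
upper bound.

\section{Upper bound}\label{sec-upper}

We begin with the only step that uses stability. It is deterministic.

\begin{lemma}[Cones]\label{cones}
For $r>0$, the function
\[
f(z):=\sup_{u\in\red}\Bigl[\bigl(\ell(u)\wedge3r\bigr)-|z-u|\Bigr]^+
\]
is $1$-Lipschitz, takes values in $[0,3r]$, and satisfies
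\[
f(x)-f(\mat(x))\ge2\bigl(\ell(x)\wedge3r\bigr)-3\bigl(\ell(x)\wedge r\bigr)
\qquad\text{for all }x\in\red.
\]
\end{lemma}

\begin{proof}
The first two properties hold for each term of the supremum, hence for
$f$. Let $y:=\mat(x)$ and $\lambda:=\ell(x)=\ell(y)$. If $\lambda\le r$,
the claim is that $f(x)-f(y)\ge-\lambda$, which is the Lipschitz
property.

Suppose $\lambda>r$. Taking $u=x$ gives $f(x)\ge\lambda\wedge3r$. By
\eqref{stab}, each red $u$ satisfies $|y-u|\ge\ell(u)$ or
$|y-u|\ge\lambda$. Its term in $f(y)$ is zero in the first case, and at
most $(3r-\lambda)^+$ in the second. Thus
$f(y)\le3r-(\lambda\wedge3r)$. Subtracting gives
$f(x)-f(y)\ge2(\lambda\wedge3r)-3r$.
\end{proof}

Next we show that a Lipschitz function has nearly the same average over
red points as over blue points, even if it depends on them.

\begin{lemma}[Discrepancy]\label{disc}
Let $t>0$ and $\nu:=\red-\blue$. If $f:\R^d\to[0,t]$ is invariant and
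$1$-Lipschitz, then
\[
\E\int_Qf\,d\nu\le2c\,t^{1/(d+1)},\qquad\text{where }c=\sqrt{d-1}+\sqrt2.
\]
\end{lemma}

\begin{proof}
We integrate by parts along a thin box. Let
\[
w:=t^{1/(d+1)},\qquad K_a:=[0,a]\times[0,w]^{d-1},\qquad K:=K_t,
\]
so that $\leb K=w^{2d}$. Put $g(a):=f(a,0,\dots,0)$. For $z\in K$, the
value $f(z)$ is within $w\sqrt{d-1}$ of
\[
g(z_1)=g(t)-\int_0^tg'(a)\,\ind[z\in K_a]\,da.
\]
Since $0\le g\le t$ and $|g'|\le1$ almost everywhere, it follows that
\[
\int_Kf\,d\nu\le w\sqrt{d-1}\,(\red+\blue)(K)+t\,|\nu(K)|
+\int_0^t|\nu(K_a)|\,da.
\]
The right side does not involve $f$. For $a\le t$, the variable
$\nu(K_a)$ has mean $0$ and variance $2\leb K_a\le2w^{2d}$, so
$\E|\nu(K_a)|\le\sqrt2\,w^d$. Therefore
\[
\E\int_Kf\,d\nu\le2\sqrt{d-1}\,w^{2d+1}+2\sqrt2\,t\,w^d=2c\,w^{2d+1}.
\]
Divide by $\leb K$ and use \eqref{avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
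The function $f$ of Lemma \ref{cones} is invariant. Sum the inequality
of that lemma over $x\in\red\cap Q$ and take expectations. By \eqref{mt}
and Lemma \ref{disc},
\[
2A(3r)-3A(r)\le\E\int_Qf\,d\nu\le2c\,(3r)^{1/(d+1)},
\]
which is \eqref{rec}. Iterating from $A(1)\le1$ gives
\[
\P^*(X>3^n)\le3^{-n}A(3^n)\le2^{-n}\Bigl(1+c\sum_{k=1}^n\theta^k\Bigr),
\qquad\theta:=\tfrac23\cdot3^{1/(d+1)}.
\]
If $d\ge2$ then $\theta^3\le8/9$, so the right side is $O(2^{-n})$. If
$d=1$ then $\theta=2/\sqrt3>1$, so it is $O(3^{-n/2})$. In both cases it
is $O(3^{-n\sigma})$. The bound extends to all $r\ge1$ by monotonicity,
and it is trivial for $r<1$ once $C\ge1$.
\end{proof}

\paragraph{Remark (comparison of exponents).}
Let $d\ge2$ and let $s\in(0,1)$ solve \eqref{old}. After division by
$v_d$, that equation reads
$2\int_1^2p(t)\,t^{-s}\,dt=\int_0^2q(t)\,t^{-s}\,dt$, where
\[
p(t):=d\,(t-1)^{d-1},\qquad
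q(t):=\frac{v_{d-1}}{v_d}\bigl(1-t^2/4\bigr)^{(d-1)/2}.
\]
Here $p$ is an increasing probability density on $[1,2]$, and $q$ is a
decreasing one on $[0,2]$ (compute $v_d$ by slicing the ball). As
$t^{-s}$ is decreasing, replacing these densities by uniform ones raises
the left side and lowers the right. Hence
\[
2\int_1^2t^{-s}\,dt\ge\tfrac12\int_0^2t^{-s}\,dt,
\]
which rearranges to $2^s\le3/2$. So
$s(d)\le\log_2(3/2)<3/5<\log_32$.

\section{Monotonicity and the lower bound}\label{sec-lower}

The lower bound rests on the observation of \cite{hpps} that many extra
blue points near the origin can all find partners. Independence allows
us to dispense with the absolute continuity lemma used there.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $D$ be the open unit ball, let $V:=\blue\setminus D$, and put
\[
N:=\#\{x\in\red:\ell_V(x)>|x|-1\}.
\]
If $y\in\blue\cap D$ and $x=\mat(y)$, then
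$\ell_V(x)\ge|x-y|>|x|-1$ by Proposition \ref{exist}(ii). Hence
$N\ge\blue(D)$ a.s. But $N$ is a function of $(\red,V)$, so it is
independent of the unbounded variable $\blue(D)$. This forces $N=\infty$
a.s. With positive probability $\blue(D)=0$, and then $\ell_V=\ell$.
Thus \eqref{campbell} gives
\[
\infty=\E\#\{x\in\red:\ell(x)>|x|-1\}=v_d\,\E^*(X+1)^d.\qedhere
\]
\end{proof}

It remains to justify the basic properties of the matching. The
arguments are standard; see \cite{hm,dl} for descending chains and
\cite{hpps} for the rest.

\begin{proof}[Proof of Proposition \ref{exist}]
Almost surely $\red\cup\blue$ is locally finite, and distinct pairs of
its points are at distinct distances. Moreover it contains no
\dof{descending chain}, meaning an infinite sequence $x_0,x_1,\dots$
with $|x_i-x_{i+1}|$ strictly decreasing. Indeed, such a chain visits
each point finitely often, so by erasing loops we may take its points to
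be distinct. For each fixed $k$, the expected number of tuples of
distinct points with $|x_0|\le k$ and
$k\ge|x_0-x_1|>\dots>|x_{n-1}-x_n|$ is $(2v_dk^d)^{n+1}/n!$, which tends
to $0$ as $n\to\infty$.

\emph{Existence.} Run the greedy algorithm on $\red$ and $V$, and
suppose that points of both colors survive forever. Start at a survivor
and step repeatedly to the nearest survivor of the other color. The step
lengths never increase and cannot strictly decrease forever, so we reach
two survivors $x,y$ each nearest to the other. Only finitely many points
lie within distance $|x-y|$ of $x$ or $y$. Once the non-survivors among
these have been removed, the algorithm matches $x$ to $y$, a
contradiction.

So of any red $x$ and any $y\in V$, at least one is matched. Whichever
is matched first (either one, in case of a tie) takes its nearest
available partner while the other is still available. This gives
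\eqref{stab}.

\emph{Monotonicity and uniqueness.} Let $V\subseteq V'\subseteq\blue$.
Let $m$ and $m'$ be any stable partial matchings of $\red$ with $V$ and
$V'$ respectively, with lengths $\ell$ and $\ell'$. Suppose that
$\ell(x_0)<\ell'(x_0)$ for some red $x_0$, and put $y_0:=m(x_0)$.
Stability of $m'$ and distinctness of distances show that $y_0$ has a
partner $x_1:=m'(y_0)$ with $|x_1-y_0|<|x_0-y_0|=\ell(y_0)$. In the same
way, stability of $m$ then gives $\ell(x_1)<|x_1-y_0|=\ell'(x_1)$.
Repeating the argument from $x_1$ produces a descending chain
$x_0,y_0,x_1,y_1,\dots$, which is impossible. Hence $\ell\ge\ell'$ on
$\red$. Taking $V'=\blue$ proves (ii). Taking $V'=V$ and exchanging $m$
with $m'$ gives $\ell=\ell'$ on $\red$, so $m=m'$, and (i) follows.

\emph{Perfectness.} Take $V=\blue$. The events that some red point is
unmatched and that some blue point is unmatched are disjoint by
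\eqref{stab}, and equally likely by symmetry. Each is
translation-invariant, so by ergodicity of $(\red,\blue)$ it has
probability $0$ or $1$. Both therefore have probability $0$.
\end{proof}

\section*{Open Problems}

\begin{enumerate}
\item It is conjectured in \cite{hpps} that $\E^*X^\alpha$ is finite
exactly when $\alpha<d/2$. For $d\ge2$, Theorem \ref{main} gives
finiteness only for $\alpha<\log_32$.

\item Is $\E^*X$ finite in some dimension? Lemma \ref{cones} holds in
every metric space, and in that generality $\log_32$ is a real barrier,
as the example of \cite{rt} shows. Color alternately the endpoints of
the intervals at stage $k$ of the middle-thirds construction, scaled so
that these intervals have length $1$. Join the two ends of each gap, and
join the two extreme points. This matching is stable, and for
$0\le j\le k$ a fraction $2^{-j}$ of its edges have length at least
$3^j$, although there is a perfect matching with all edges of length
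$1$. Can one show that such arrangements are atypical for Poisson
points?
\end{enumerate}

\end{document}
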